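# Rigorous Bounds on the Position of the First Efimov Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first triatomic Efimov resonance of identical bosons is found at nearly the same scattering length, in van der Waals units, for different atoms and Feshbach resonances. Explanations of this fact rest on numerical solutions of particular models. We prove bounds that hold for entire classes of interactions without deeply bound dimers. For any attractive radial potential, coupled to any number of closed channels, a Borromean trimer exists as soon as $|a|\ge 3.6\,r_e+20.5\,R^*$, where $r_e$ is the effective range and $R^*$ is the Feshbach length. With a van der Waals tail this gives $|a_-^{(0)}|<11\,R_{\rm vdW}+13.3\,R^*$ for every resonance strength. For single-well potentials with an arbitrary repulsive core we obtain $|a_-^{(0)}|<14\,r_e$. For attractive potentials we also prove that the first four-body resonance, and each larger cluster resonance, strictly precedes the previous one, with an explicit gap.

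## 1 Introduction

In 1970 Efimov showed that three resonantly interacting bosons form an infinite ladder of bound states [1]. The spacing of the ladder is universal, while its position is left to a three-body parameter (3BP). This parameter is measured by the scattering length $a_-^{(0)}<0$ at which the lowest trimer reaches the three-atom threshold, where it causes a loss resonance [2]. Ferlaino *et al.* [3] reported that four such resonances in cesium all lie close to $-921\,a_0$, or about $-9\,R_{\rm vdW}$. They suggested that two-body physics alone fixes this value, and they found four-body resonances at about $0.46\,a_-^{(0)}$ and $0.9\,a_-^{(0)}$.

Numerical work has since supported this suggestion. Single-channel van der Waals potentials give $a_-^{(0)}\approx-9.7\,R_{\rm vdW}$ [4], and a separable model traces the result to the zero-energy pair wave function [5]. Two-channel models describe a crossover to narrow resonances, where the Feshbach length $R^*$ takes over [6, 7]. Each of these calculations treats a chosen interaction. The mathematical literature proves that Efimov states exist [8, 9], but to our knowledge it does not say how large $|a|$ must be, in terms of scattering data, for the first one to appear.

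Here we answer that question with explicit constants. We assume throughout that no dimer is bound, so that the trimer is a true ground state. Section 2 expresses the two-body data through a probability distribution. Section 3 derives a criterion for Borromean binding. Section 4 contains the bounds on the triatomic resonance, and Section 5 turns to four and more atoms. Section 6 compares the results with earlier calculations and with experiments.

## 2 Two-body interaction and effective range

Here we collect the two-body facts needed later. Section 2.1 defines the model, and Sec. 2.2 treats the van der Waals tail. We set $\hbar=m=1$.

### 2.1 Basic quantities

*Model* – In the entrance channel a pair has the Hamiltonian $-\Delta-w(r)$ with $w\ge0$. It is coupled through $-\chi_j(r)$, with $\chi_j\ge0$, to finitely many closed-channel molecules of energies $\nu_j>0$. Several molecules describe overlapping Feshbach resonances. The functions $w$ and $\chi_j$ are radial, square integrable in three dimensions, and $O(r^{-6})$ at infinity. Their shapes are otherwise arbitrary.

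*Zero-energy solution* – Suppose that there is no dimer and that $a$ is finite. The Born series for the zero-energy potential $w+\sum_j|\chi_j\rangle\langle\chi_j|/\nu_j$ then converges, and all its terms are positive. Hence $a<0$. With $\alpha=1/|a|$, the solution $f>0$ satisfies

$$
-\Delta f=wf+\sum_j\beta_j\chi_j\equiv4\pi\rho,\qquad \beta_j=\frac{\langle\chi_j,f\rangle}{\nu_j},\qquad f=\alpha+\rho*\frac1r. \tag{1}
$$

We normalize $f\simeq\alpha+1/r$ at large $r$, which makes $\rho$ a probability density. Draw two independent points from $\rho$. We call their radii $s,s'$ and their distance $Z$, and we write $\mathbb E$ for the average.

*Effective range* – Bethe's formula [10], including the closed-channel part of the norm, reads

$$
r_e=\ell-2R^*,\qquad \ell=2\int_0^\infty\big[(1+\alpha r)^2-u^2\big]dr,\qquad R^*=\frac1{4\pi}\sum_j\beta_j^2, \tag{2}
$$

where $u=rf$. At the pole of an isolated resonance, $R^*$ is the usual length $\bar a/s_{\rm res}$ [3, 7]. Newton's theorem gives $u=1+\alpha r-\mathbb E(1-r/s)_+$. Let $s_>$ and $s_<$ be the larger and the smaller radius. Integration then yields

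$$
\ell=\mathbb E\Big[s_>+\frac{s_<^2}{3s_>}\Big]+\frac{2\alpha}{3}\,\mathbb E s^2=\mathbb E\Big[Z+\frac\alpha3Z^2\Big]. \tag{3}
$$

### 2.2 The van der Waals tail

Write $R=R_{\rm vdW}$, so that $C_6=16R^4$. We say that the interaction has a *van der Waals tail* if, for $r>r_0=1.474\,R$, the couplings $\chi_j$ vanish and $w\le C_6/r^6$. Nothing further is required inside $r_0$.

Let $|a|\ge11R$. Since $f\le\alpha+1/r$, Eq. (1) gives for $r\ge r_0$

$$
{\rm Prob}(s>r)\le\frac{4R^4}{r^4}+\frac{16R^3}{33r^3}\le0.84\Big(\frac{r_0}r\Big)^4+0.16\Big(\frac{r_0}r\Big)^3 .
$$

Both terms in the middle expression of Eq. (3) increase with $s$ and $s'$. We may therefore replace the law of $s$ by this mixture of power laws.

For two power laws with exponents $i$ and $j$ one finds $\mathbb EZ/r_0=(je_i+ie_j)/(i+j-1)$, with $e_i=i/(i-1)+i/(3i+3)$. This equals $64/35$, $59/30$ and $21/10$ for $(i,j)=(4,4)$, $(3,4)$ and $(3,3)$. It follows that $\mathbb EZ<2.761R$ and $\mathbb Es^2<4.70R^2$, so that

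$$
\ell<3.05\,R_{\rm vdW}\qquad\text{whenever } |a|\ge11\,R_{\rm vdW}. \tag{4}
$$

## 3 A criterion for Borromean binding

### 3.1 The trial state

Let $\mathbf x$ be the separation of a pair and $\mathbf y$ the position of the third atom relative to its center. The kinetic energy is $T=-\Delta_x+K$, with $K=-\frac34\Delta_y$. A three-body state consists of a symmetric function $\Psi$ and atom-molecule amplitudes $B_j(\mathbf y)$. The molecules do not interact with the third atom. For real functions the energy is

$$
\mathcal E=\langle\Psi,T\Psi\rangle-3\!\int\! w\Psi^2+3\sum_j\Big[\langle B_j,(\nu_j+K)B_j\rangle-2\!\int\!\chi_jB_j\Psi\Big]. \tag{5}
$$

Without a dimer the continuum starts at zero, so $\mathcal E<0$ implies a bound trimer.

Choose a spectator function $\phi(\mathbf y)$. Put $S_1=4\pi\rho(\mathbf x)\phi(\mathbf y)$, and let $S_2,S_3$ be the same function for the other two pairs. We take

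$$
\Psi=T^{-1}(S_1+S_2+S_3),\qquad B_j=\beta_j\phi .
$$

Then $\langle\Psi,T\Psi\rangle=3\langle S_1,\Psi\rangle$. Inserting $w\Psi^2\ge w(2f\phi\Psi-f^2\phi^2)$ into Eq. (5) and using Eq. (1), we obtain

$$
\tfrac13\mathcal E\le-\langle S_1,\Psi\rangle+4\pi\langle\rho,f\rangle\|\phi\|^2+4\pi R^*\langle\phi,K\phi\rangle .
$$

Here $\langle\rho,f\rangle=\alpha+\mathbb E Z^{-1}$. At spectator momentum $q$, the operator $T^{-1}$ has the kernel $e^{-kZ}/4\pi Z$, with $k=\sqrt3\,q/2$. Separating the direct and exchange parts of $\langle S_1,\Psi\rangle$ gives

$$
\frac{\mathcal E}{12\pi\|\phi\|^2}\le\alpha+R^*\,\overline{k^2}+\mathbb E\,\overline{(1-e^{-kZ})/Z}-\mathcal X, \tag{6}
$$

$$
\mathcal X=\frac1{\pi^2\int\hat\phi^2\,d^3q}\iint\frac{\hat\phi(q)\,\hat\phi(q')\,\hat\rho(p)\,\hat\rho(p')}{q^2+q'^2+\mathbf q\cdot\mathbf q'}\,d^3q\,d^3q' .
$$

The bar is the average with weight $\hat\phi^2$. Furthermore, $p=|\mathbf q'+\mathbf q/2|$, $p'=|\mathbf q+\mathbf q'/2|$, and $\hat\rho(p)=\mathbb E\,{\rm sinc}(ps)$ with ${\rm sinc}\,x=\sin x/x$.

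Equation (6) is the quadratic form of the Skorniakov–Ter-Martirosian equation [11] for the separable interaction built from $f$ [5, 12]. Because $w\ge0$, it is an upper bound on the full energy.

### 3.2 The spectator function

We choose $\hat\phi=e^{-bq}/q$. Removing the momenta $q<\epsilon$ makes $\Psi$ normalizable, and all terms of Eq. (6) converge as $\epsilon\to0$. The variable $k$ is exponentially distributed with mean $\kappa=\sqrt3/4b$. Hence $\overline{k^2}=2\kappa^2$, and the direct term is $\mathbb E[\kappa/(1+\kappa Z)]$.

In the exchange term put $q=Qt$ and $q'=Q\bar t$, with $\bar t=1-t$. Let $\xi$ be the cosine of the angle between the two momenta, and define

$$
D=t^2+\bar t^2+t\bar t\xi,\qquad P^2=D-\tfrac34t^2,\qquad P'^2=D-\tfrac34\bar t^2 .
$$

Then $p=QP$ and $p'=QP'$. We use the two identities

$$
{\rm sinc}A\;{\rm sinc}B=\tfrac12\int_{-1}^1{\rm sinc}\sqrt{A^2+B^2+2AB\eta}\;d\eta,\qquad \int_0^\infty Qe^{-bQ}\,{\rm sinc}(QC)\,dQ=\frac1{b^2+C^2}.
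$$

They give

$$
\mathcal X=\frac{16\kappa}9\,\mathbb E\Big\langle\frac1{1+\frac{16}9\sigma Y}\Big\rangle,\qquad Y=\frac{3\,(P^2s^2+P'^2s'^2+2PP'ss'\eta)}{s^2+s'^2}\ge0, \tag{7}
$$

where $\sigma=\kappa^2(s^2+s'^2)$. The brackets denote the average with the normalized weight $\lambda\,(t\bar t/D)\,dt\,d\xi\,d\eta/2$, where $\lambda=3\sqrt3/\pi$.

*Moments* – We need the first three moments of $Y$. Polynomial division by $D$ reduces them to integrals of polynomials and to

$$
L_n=\int_0^1(t-\tfrac12)^n\,\ln\frac{1-t\bar t}{1-3t\bar t}\,dt .
$$

The odd $L_n$ vanish, and integration by parts gives

$$
L_0=\frac1\lambda,\quad L_2=\frac49-\frac{25}{36\lambda},\quad L_4=\frac{241}{720\lambda}-\frac15,\quad L_6=\frac{23}{210}-\frac{2185}{12096\lambda}.
$$

One obtains $\langle P^2\rangle=1/3$ and

$$
\langle P^4\rangle=\tfrac{5\lambda}{16}-\tfrac{29}{80},\quad \langle P^2P'^2\rangle=\tfrac{67}{160}-\tfrac{3\lambda}{16},\quad \langle P^6\rangle=\tfrac{21\lambda}{128}-\tfrac{83}{448},\quad \langle P^4P'^2\rangle=\tfrac{97}{1120}-\tfrac{3\lambda}{128}.
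$$

With $\tau=2ss'/(s^2+s'^2)\in[0,1]$, this leads to $\langle Y\rangle=1$ and

$$
\begin{aligned}
\langle Y^2\rangle&=9\big[(1-\tfrac12\tau^2)\langle P^4\rangle+\tfrac56\tau^2\langle P^2P'^2\rangle\big],\\
\langle Y^3\rangle&=27\big[(1-\tfrac34\tau^2)\langle P^6\rangle+\tfrac74\tau^2\langle P^4P'^2\rangle\big].
\end{aligned} \tag{8}
$$

These two moments are $1.389338$ and $2.324412$ at $\tau=0$. They are $1.509375$ and $2.841629$ at $\tau=1$.

## 4 Position of the first Efimov resonance

We first treat Feshbach resonances of arbitrary strength (Sec. 4.1) and draw the consequences for the 3BP (Sec. 4.2). We then admit a repulsive core (Sec. 4.3).

### 4.1 Triatomic resonance

*Theorem 1* – For every interaction of Sec. 2.1, a trimer is bound if

$$
|a|\ \ge\ 3.6\,\ell+13.3\,R^*\ =\ 3.6\,r_e+20.5\,R^* . \tag{9}
$$

*Proof* – At fixed $s$ and $s'$, the variable $z=\kappa Z$ is distributed as $\sqrt{\sigma(1+\tau\eta)}$, with $\eta$ uniform on $[-1,1]$. Define

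$$
G_\tau(\sigma)=\frac12\int_{-1}^1\Big[\frac z{1+z}+0.54\,z+0.075\,z^2\Big]d\eta .
$$

We claim that for all $\sigma\ge0$ and $0\le\tau\le1$

$$
\frac{16}9\Big\langle\frac{\frac{16}9\sigma Y}{1+\frac{16}9\sigma Y}\Big\rangle\le G_\tau(\sigma). \tag{10}
$$

For $x\ge0$ and any real $\theta$ one has $x/(1+x)\le(1-\theta)^2+x\theta^2$. If $\theta$ is a linear function of $Y$, the left side of Eq. (10) is therefore at most

$$
U_\tau(\sigma)=\tfrac{16}9\langle(1-\theta)^2\rangle+\tfrac{256}{81}\,\sigma\,\langle Y\theta^2\rangle .
$$

By Eq. (8), $U$ is linear in $\sigma$ at fixed $\tau$, and linear in $\tau^2$ at fixed $\sigma$.

The integrand of $G$, as a function of $z^2$, is increasing, and its even derivatives of order two and higher are negative. Hence $G$ is increasing and concave in $\sigma$. Its Taylor series in $\tau$ shows that it is also concave in $\tau^2$. On any interval of $\sigma$ with a fixed $\theta$, it thus suffices to check $U\le G$ at the two endpoints, for $\tau=0$ and $\tau=1$. With $\zeta=\sqrt{2\sigma}$,

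$$
G_0=\frac{\sqrt\sigma}{1+\sqrt\sigma}+0.54\sqrt\sigma+0.075\,\sigma,\qquad G_1=1-\frac{2[\zeta-\ln(1+\zeta)]}{\zeta^2}+0.36\,\zeta+0.075\,\sigma .
$$

Table 1 lists these values and proves Eq. (10).

**Table 1.** Endpoint values for Eq. (10), with $U$ rounded up and $G$ rounded down. In the last row $U$ is constant, so only the left endpoint is needed.

| Interval of $\sigma$ | $\theta$ | $U_0$ | $G_0$ | $U_1$ | $G_1$ |
|---|---|---|---|---|---|
| 0, 0.125 | $1$ | 0, 0.396 | 0, 0.461 | 0, 0.396 | 0, 0.433 |
| 0.125, 0.5 | $0.86-0.2Y$ | 0.374, 0.794 | 0.461, 0.833 | 0.374, 0.770 | 0.433, 0.783 |
| 0.5, 0.98 | $0.69-0.2Y$ | 0.784, 1.066 | 0.833, 1.105 | 0.773, 1.036 | 0.783, 1.042 |
| 0.98, 3.38 | $0.55-0.18Y$ | 1.047, 1.826 | 1.105, 1.893 | 1.032, 1.758 | 1.042, 1.799 |
| 3.38, ∞ | $0$ | 1.778 | 1.893 | 1.778 | 1.799 |

Now choose $\kappa=12\alpha/5$. By Eq. (3), $\mathbb E[0.54z+0.075z^2]=0.54\,\kappa\ell$. Equations (6), (7) and (10) combine to

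$$
\frac{\mathcal E}{12\pi\|\phi\|^2}\le\alpha-\frac79\kappa+\kappa^2(2R^*+0.54\,\ell).
$$

The right side is negative when $|a|>\frac{432}{65}(2R^*+0.54\,\ell)$, and Eq. (9) implies this. ∎

### 4.2 Three-body parameter

*Upper bound* – Tune the interaction towards the pole. At the point where the first trimer appears, the energy is still nonnegative, so Eq. (9) must fail there. Together with Eq. (4), this shows that for every interaction of Sec. 2.1 with a van der Waals tail

$$
\boxed{\ |a_-^{(0)}|<11\,R_{\rm vdW}+13.3\,R^*\ } \tag{11}
$$

Here $R^*$ is evaluated at the field of the Efimov resonance. The bound does not depend on the short-range attraction, on the shapes of the couplings, or on the number of overlapping resonances.

*Lower bound* – In a single channel, a known inequality closes the window from the other side. Let $\Lambda$ be the largest eigenvalue of $\mathcal K=\sqrt w\,(-\Delta)^{-1}\sqrt w$. Richard and Fleck proved that $\Lambda\ge2/3$ at the trimer threshold [13].

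Let $u_*$ be the resonant solution for $w/\Lambda$, which rises from 0 to 1. Keeping only the top eigenvector in $4\pi|a|=\langle\sqrt w,(1-\mathcal K)^{-1}\sqrt w\rangle$ gives

$$
|a|\ge\frac{\Lambda}{(1-\Lambda)\int u_*'^2\,dr}.
$$

If $w\le V_0$, the quantity $u_*'^2+V_0u_*^2/\Lambda$ increases to $V_0/\Lambda$. Hence $\int u_*'^2\,dr\le\frac\pi4\sqrt{V_0/\Lambda}$, and $|a_-^{(0)}|>2.07/\sqrt{V_0}$. For depths up to the van der Waals energy $1/R_{\rm vdW}^2$ we conclude

$$
2.07\,R_{\rm vdW}<|a_-^{(0)}|<11\,R_{\rm vdW}. \tag{12}
$$

On a logarithmic scale this window covers about half of an Efimov period.

### 4.3 Repulsive cores

The proof above uses $w\ge0$ and fails for a core. Consider instead a single-channel radial potential $V$ that is bounded below and $O(r^{-6})$ at infinity. It is nonnegative inside some radius and nonpositive outside. It may have a hard core, outside of which it is piecewise continuous. Lennard-Jones and Morse potentials are examples.

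*Theorem 2* – If such a potential has no dimer and $a<0$, a trimer is bound whenever $|a|\ge14\,r_e$.

*Proof* – Let $u\simeq1+\alpha r$ be the zero-energy solution, and put $v=u/(1+\alpha r)$. The Wronskian $\Omega=(1+\alpha r)^2v'$ obeys $\Omega'=Vu(1+\alpha r)$. It starts nonnegative, rises, and then falls to zero, so $v'\ge0$. Thus $F=v^2$ is the distribution function of a random length. In this subsection $s$ denotes that length and $\bar s$ its mean. Equation (2) gives

$$
r_e=2\int(1+\alpha r)^2(1-F)\,dr\ge2\bar s\,(1+\alpha\bar s).
$$

The hypothesis therefore implies $\alpha\bar s\le0.035$, which is all that we shall use.

*Energy of a product state* – Take the Jastrow function [14] $\Psi=J(r_{12})J(r_{13})J(r_{23})$, with $J=ve^{-\epsilon r}/r$. Put $\omega=rJ^2$ and $n=J^2*J^2$. Integration by parts gives

$$
\langle\Psi,H\Psi\rangle=3\int n\,J(-\Delta+V)J\,d^3r-\frac34\int\nabla J^2\cdot\nabla n\,d^3r .
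$$

In the first term, the equation for $u$ yields

$$
r^2J(-\Delta+V)J=\Big[\Big(\epsilon+\frac{\alpha}{1+\alpha r}\Big)F'-\epsilon^2F\Big]e^{-2\epsilon r}\le(\alpha+\epsilon)F'.
$$

The Cauchy–Schwarz inequality gives $n\le4\pi\int\omega^2dr$.

In the second term write $n=2\pi A/r$. Then $A'=2\int\omega(t)\omega(t+r)\,dt-\omega\star\omega$, where $\star$ is the convolution on the half line. The integral equals $8\pi^2\int\omega'A'\,dr=24\pi^2X$, with $X=-\int\omega'\,(\omega\star\omega)\,dr$.

We may let $\epsilon\to0$ by dominated convergence. From now on $\omega=F/r$, and a trimer exists if

$$
6\alpha\int\omega^2dr<\tfrac94X. \tag{13}
$$

*The three-body integral* – The functional $X$ is trilinear in $F$. It is therefore the average, over three independent lengths, of

$$
\int_{s_3}^\infty\frac{S(r)}{r^2}\,dr-\frac{S(s_3)}{s_3},\qquad S(r)=\frac1r\ln\frac{(r-s_1)(r-s_2)}{s_1s_2},
$$

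where $S=0$ for $r<s_1+s_2$. For $s_3\le s_1+s_2$ this expression equals

$$
X_0(s_1,s_2)=\frac12\Big[\frac{\ln(1+s_1/s_2)}{s_1^2}+\frac{\ln(1+s_2/s_1)}{s_2^2}-\frac1{s_1s_2}\Big].
$$

Like $S$, the function $X_0$ decreases in both arguments. On the diagonal, $X_0(s,s)=c/s^2$ with $c=\ln2-\frac12$.

Symmetrize the kernel, and let $s_3$ be the largest length. If the three lengths form a triangle, the symmetrized kernel is at least $c/s_3^2$. Otherwise, direct integration shows that it equals $[\Xi(s_1/s_3)+\Xi(s_2/s_3)]/s_3^2$, where

$$
\Xi(t)=\frac16\Big[(1+t^{-2})\ln\frac{1+t}{1-t}-\frac2t\Big]\ge\frac49\,t .
$$

The inequality holds because all Taylor coefficients of $\Xi$ are nonnegative. With $t_*=9c/4<0.4346$, the kernel is in both cases at least

$$
s_3^{-2}\Big[c-\tfrac49\Big(t_*-\frac{s_1+s_2}{s_3}\Big)_+\Big].
$$

Let $I=\int\omega^3dr$. The first term averages to $2cI$. The subtracted term averages to $\frac43\int M(s)\,s^{-2}\,dF(s)$, where

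$$
M(s)=\int_0^{t_*}F(ts)\,F\big((t_*-t)s\big)\,dt .
$$

Since $M$ increases, $M(s)/s^2\le2\int_s^\infty M\,r^{-3}dr$. The inequalities of Hölder and Jensen then bound the subtracted term by

$$
\frac83\int\frac{FM}{r^3}\,dr\le\frac83\,I\int_0^{t_*}[t(t_*-t)]^{2/3}dt\le\frac83\,t_*\Big(\frac{t_*^2}6\Big)^{2/3}I<0.116\,I .
$$

Consequently $X>0.27\,I$.

*Two elementary estimates* – For any $h>0$ one has $\omega^2-2\omega^3/3h\le h^2/3$. For $r>1/h$ the left side is at most its value at $\omega=1/r$. Integrating gives $\int\omega^2\le h+2I/3h$, and the best $h$ gives $\int\omega^2\le\sqrt{8I/3}$.

Next, for any $d>0$, the expression $F^3/r^3+3(1-F)/d^3$ is smallest over $0\le F\le1$ at $F=\min[1,(r/d)^{3/2}]$. Integrating gives $I+3\bar s/d^3\ge2.7/d^2$. The choice $d=5\bar s/3$ yields $I\ge0.324/\bar s^2$.

Altogether $I/\!\int\omega^2\ge\sqrt{3I/8}>0.3485/\bar s$. Equation (13) therefore holds for $\alpha\bar s\le0.0352$. ∎

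If in addition $V\ge-C_6/r^6$, integrating $\Omega'$ from infinity gives $v'\le16R^4/3r^5$. Then $1-F\le8R^4/3r^4$ and $\bar s<1.704R$. For any core we thus have $|a_-^{(0)}|<49\,R_{\rm vdW}$.

## 5 Four-body states and larger clusters

The four-body resonances of Ref. [3] occur at smaller $|a|$ than the triatomic one, as predicted numerically [15]. We now prove this ordering for the ground states of any attractive potential $-gw$, with $w\neq0$ as in Sec. 2.1. Let $g_N$ be the coupling at which $N$ bosons first bind. Richard and Fleck showed that $g_{N+1}\ge Ng_N/(N+1)$ [13]. In the opposite direction, Ref. [16] states $g_4<g_3$ as an expectation and confirms it for examples.

*Theorem 3* – For all $N\ge3$,

$$
g_N-g_{N+1}\ \ge\ \frac{N-2}{N+2}\,(g_{N-1}-g_N)\ >\ 0. \tag{14}
$$

*Proof* – The coupling $g_N$ is the infimum of $T[\psi]/\langle\sum_{i<j}w_{ij}\rangle_\psi$ over translation-invariant functions, normalized in the relative coordinates. The infimum is the same with or without Bose symmetry.

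Take a positive symmetric $\psi$ whose ratio is below $g_N+\delta$, and put $\bar w=\langle w_{12}\rangle_\psi$. Let $\mathbf X$ stand for the first $N-1$ atoms. Factor $\psi=\psi_0(\mathbf X)\,h(\mathbf X,\mathbf r_N)$ with $\int h^2\,d^3r_N=1$, which is Hunter's conditional amplitude [17]. We add one more atom by setting

$$
\Psi=\psi_0(\mathbf X)\,h(\mathbf X,\mathbf r_N)\,h(\mathbf X,\mathbf r_{N+1}).
$$

For $N=2$ this is a trial state of Basdevant, reported in Ref. [16].

Since $\int h\nabla_{\mathbf X}h\,d^3r_N=0$, all cross terms in the kinetic energy vanish, and $T[\Psi]=2T[\psi]-T[\psi_0]$. Every pair except $(N,N+1)$ has the same distribution as a pair in $\psi$, and that last pair contributes $w\ge0$. Moreover $T[\psi_0]\ge g_{N-1}\binom{N-1}2\bar w$. Letting $\delta\to0$ we get

$$
\Big[\binom{N+1}2-1\Big]g_{N+1}\le2\binom N2g_N-\binom{N-1}2g_{N-1},
$$

which is the first inequality in Eq. (14). Finally, $g_3<g_2$ follows from Eq. (11), because $|a|\to\infty$ as $g\to g_2$. Induction gives the second inequality. ∎

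Since $|a|$ grows strictly with $g$, every $N\ge3$ has its own resonance. It also has its own window, in which $N$ atoms are bound while no smaller group is. For the tetramer, $\frac34g_3\le g_4\le\frac15(6g_3-g_2)$.

## 6 Comparison with other calculations and with experiments

The two-channel model of Schmidt, Rath and Zwerger [6] belongs to the class of Sec. 2.1. It has $\ell=3\bar a+4\bar a^2/|a|$, with $\bar a=0.956\,R_{\rm vdW}$. For broad resonances Eq. (9) gives $|a_-^{(0)}|<12\,\bar a\approx11.5\,R_{\rm vdW}$, while their numerical value is $8.27\,R_{\rm vdW}$. For narrow resonances it gives $13.3\,R^*$, against their $10.3\,R^*$. The general bound thus lies 30 to 40 percent above the solution of this model in both limits.

The other two theorems are less tight. The calculations of Refs. [4, 5] correspond to $|a_-^{(0)}|\approx3$ to $4$ times $r_e$, so the constant in Theorem 2 is about four times too large for those potentials. For a Gaussian with $g_3/g_2=0.79$, Theorem 3 gives $g_4/g_2\le0.75$, while the computed value is near $0.64$ [16].

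Earlier variational results are of a different kind. Thomas showed that the trimer binding energy grows without limit as the range shrinks [18]. Bruch and Sawada gave conditions for an inequality between trimer and dimer energies, which requires a bound dimer [19]. Seiringer proved that $a<0$ implies binding for some particle number [20]. The envelope bounds on $g_N$ of Ref. [21] require knowledge of the whole potential. Theorems 1 and 2 apply to three atoms and, within their classes, need only low-energy scattering parameters.

Alkali atoms have deep dimers and lie outside our hypotheses, so a comparison with them is only indicative. The cesium value of about $9\,R_{\rm vdW}$ [3] satisfies Eq. (11). So does the much larger value of $14.05\,R_{\rm vdW}$ measured in $^{39}$K at $s_{\rm res}=2.57$ [22]. There the bound is $15.9\,R_{\rm vdW}$, if $R^*$ is taken at the pole.

## 7 Conclusions and outlook

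For broad classes of interactions, two-body data provably limit the 3BP. In the attractive class a single linear inequality covers broad, narrow and overlapping Feshbach resonances. A repulsive core changes the constant in the single-channel bound but cannot remove it. For attractive potentials, the cluster resonances follow the triatomic one in strict order.

These results do not derive the value $-9.7\,R_{\rm vdW}$, and they say nothing about the second tetramer. The known values suggest that a constant close to 3.6 remains valid in the presence of a core, which we have not proved. The main open problem is the extension to potentials with deep dimers, where the trimer becomes a resonance and the variational principle no longer applies.
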